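\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}

\def\P{\mathbb{P}}
\def\HH{\mathrm{H}}
\def\dbar{\bar{\partial}}
\def\rA{\sqrt{\hat{A}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{A short proof of the degree formula for the discriminant locus
of a Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Lagrangian fibration $X\rightarrow\P^n$ with good singular
fibres, Sawon expressed the degree of the discriminant locus in terms
of the characteristic number $\rA[X]$. We give a direct proof, for all
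polarization types at once. It needs no Beauville-Bogomolov form,
Fujiki relations, or graph homology. The Hitchin-Sawon formula is not
assumed, but follows from a short curvature calculation.
\end{abstract}

\section{Introduction}

If the singular fibres of an elliptic K3 surface are nodal cubics,
then there are $24$ of them. Sawon~\cite{sawon} found the analogous
statement in all dimensions. Let $X\rightarrow\P^n$ be a Lagrangian
fibration with polarization of type $(d_1,\ldots,d_n)$ and good
singular fibres. Then its discriminant locus $\Delta$ satisfies
$$\deg\Delta=24\left(\frac{n!\rA[X]}{d_1\cdots d_n}\right)^{\frac1n}.$$
Lehn~\cite{lehn} and Ehrhard~\cite{ehrhard} allowed other singular
fibres by introducing weights, and the weighted formula is used in
recent work on the classification of six-folds~\cite{fwz}. The purpose
of this article is to simplify the proof of Sawon's theorem.

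The original proof has three ingredients. The first is a pair of
Fujiki relations for the Beauville-Bogomolov form, which come from the
deformation theory of $X$. The second is the formula of Hitchin and
Sawon~\cite{hs} for $\rA[X]$, which comes from Rozansky-Witten theory
and the Wheeling Theorem. The third is a four-term exact sequence of
sheaves computing $c_2$. The simplest version known to us incorporates
an improvement of Britze and Nieper~\cite{bn} (see
also~\cite{nieper}). They replace the Wheeling Theorem by an
eigenvector identity in graph homology, which they deduce from a
calculation with Bernoulli numbers and the injectivity of a
$\mathfrak{gl}(N)$ weight system on certain two-loop graphs.

We work instead with differential forms on the fixed manifold $X$. Let
$\Lambda$ be contraction with the inverse of the symplectic form
$\sigma$. The theorem comes from two identities in Dolbeault
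cohomology,
$$\Lambda\rA=\frac{\Lambda c_2}{24}\rA\qquad\mbox{and}\qquad
\Lambda c_2=(\deg\Delta)\mu,$$
where $\mu$ is a $(0,2)$-class with
$\int_X\sigma^n\mu^n=n!d_1\cdots d_n$. The first reduces to the
addition formula for $\coth$ (Lemma~\ref{eigen}). For the second, one
explicit automorphism of the cohomology ring takes the place of the
Fujiki relations (Lemma~\ref{shear}), and the singular fibres are
counted by a section of a rank two bundle, as on a K3 surface
(Lemma~\ref{count}). Beyond textbook facts such as Chern-Weil theory
and Bertini's theorem, we use only the existence of a hyperk\"ahler
metric.

Several ideas are borrowed. The first identity is the cohomological
form of the one in~\cite{bn,nieper}, and is stated by
Jiang~\cite[Section 1.2]{jiang}. We follow Britze and Nieper in
differentiating an exponential and reducing to an identity in three
variables. Working directly with the curvature makes the symmetry in
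these variables evident, so that the graphs, their orientations, and
the injectivity theorem all drop out. Labelling the theta graph by
power series is a familiar device in knot theory, and our function $h$
also appears in the dynamical $r$-matrix of Alekseev and
Meinrenken~\cite{am}. Lemma~\ref{jacobi} is the standard argument for
the IHX relation~\cite{rw,kapranov,hs}. The automorphism in
Lemma~\ref{shear} is suggested by Verbitsky's degenerate twistor
deformations~\cite{verbitsky}, although we never deform $X$. The
statement of Lemma~\ref{count}, and the idea of extracting $c_2$ from
the derivative of the fibration, are Sawon's. Our proof of it uses a
characteristic distribution, in the spirit of Hwang and
Oguiso~\cite{ho}.

\section{Good singular fibres}

Throughout, $X$ is an irreducible holomorphic symplectic manifold of
dimension $2n$, with symplectic form $\sigma$. In particular
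$\HH^{0,2}(X)$ is one-dimensional. We are given a Lagrangian fibration
$f:X\rightarrow\P^n$, and $\Delta$ is the reduced divisor of critical
values of $f$. Let $L$ be the pullback of the hyperplane class. Let
$Y$ be a real $(1,1)$-class whose restriction to the generic fibre is
a polarization of type $(d_1,\ldots,d_n)$, and put
$d=d_1\cdots d_n$. As $L^n$ is the class of a fibre,
\begin{equation}
\label{smooth}
\int_XL^nY^n=n!\,d.
\end{equation}
We recall the models of~\cite[Sections 2 and 6]{sawon}.

\begin{dfn}
The fibration has {\em good} singular fibres if the following holds
for generic $t$ in each component of $\Delta$. The fibre $X_t$ is a
reduced cycle of $k\geq1$ $\P^1$-bundles over an abelian variety of
dimension $n-1$, the infinity section of each being glued
transversally to the zero section of the next. On each of the $k$
components of $\Sing(X_t)$, the class $Y$ induces a polarization of
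type $(d'_1,\ldots,d'_{n-1})$, where $kd'_1\cdots d'_{n-1}=d$.
\end{dfn}

The numbers $k$ and $d'_i$ may depend on the component of $\Delta$. We
need only two features of these models: near a singular point $X_t$ is
isomorphic to $\{uv=0\}\subset\mathbb{C}^{n+1}$, and
\begin{equation}
\label{singular}
\int_{\Sing(X_t)}Y^{n-1}=(n-1)!\,d.
\end{equation}

\begin{rmk}
In~\cite{sawon} the class $Y$ is a divisor. The principal case
$k=d=1$ is stated there separately, and the divisor may restrict to
$m$ times the principal polarization. We include that case by dividing
the divisor by $m$.
\end{rmk}

\section{The square root of the $\hat{A}$-polynomial}

By Yau's theorem, $X$ has a K\"ahler metric for which $\sigma$ is
parallel (see~\cite{beauville}). Let $K$ be $\sqrt{-1}/2\pi$ times the
curvature of $T_X$. In local holomorphic coordinates, $K$ is a matrix
of $\dbar$-closed $(1,1)$-forms. We sum over repeated indices and omit
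wedge signs. Write $\sigma=\frac12\sigma_{ab}dz^adz^b$, and define
$\sigma^{ab}$ by $\sigma^{ab}\sigma_{bc}=\delta^a_c$. Contraction with
$\partial/\partial z^a$ is an odd derivation $\iota_a$ which
anticommutes with $\dbar$. Represent $L$ by the pullback of the
Fubini-Study form, and define $\dbar$-closed $(0,1)$-forms $L_a$ and
$\Phi_{abc}$ by
$$\iota_aL=L_a,\qquad \iota_aK^e{}_c=\sigma^{eb}\Phi_{abc}.$$
The tensor $\Phi$ is totally symmetric: it is symmetric in $a,c$
because the metric is K\"ahler, and in $b,c$ because $\sigma$ is
parallel.

We write $\sim$ for equality of tensor-valued forms modulo globally
$\dbar$-exact ones. This relation survives multiplication and
contraction with $\dbar$-closed tensor-valued forms.

\begin{lem}
\label{jacobi}
We have
\begin{align}
K^e{}_a\Phi_{ebc}+K^e{}_b\Phi_{aec}+K^e{}_c\Phi_{abe}&\sim0,
\label{inv}\\
\sigma^{ab}(\Phi_{aij}\Phi_{bkl}+\Phi_{aik}\Phi_{bjl}
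+\Phi_{ail}\Phi_{bjk})&\sim0,\label{ihx}\\
\sigma^{ab}\Phi_{aij}L_b&\sim0.\label{phiL}
\end{align}
\end{lem}

\begin{prf}
The curvature acts on tensor-valued forms as
$\dbar\nabla^{1,0}+\nabla^{1,0}\dbar$, so it takes $\dbar$-closed
forms to $\dbar$-exact ones. For $\Phi$ this is~(\ref{inv}), and for
the $T_X^*$-valued form $(L_j)$ it says that $K^b{}_jL_b\sim0$.
Applying $\iota_i$ to these two relations, with $i$ regarded as a new
tensor index, gives~(\ref{ihx}) and~(\ref{phiL}).
\end{prf}

The operator $\Lambda=\frac12\sigma^{ab}\iota_a\iota_b$ is globally
defined and has bidegree $(-2,0)$. It commutes with $\dbar$ and with
multiplication by $(0,q)$-forms. For $\alpha$ of type $(2j,q)$,
\begin{equation}
\label{linear}
\frac{\sigma^{n-j}}{(n-j)!}\,\alpha
=\frac{\sigma^n}{n!}\,\frac{\Lambda^j\alpha}{j!}.
\end{equation}
To check this at a point, take $\sigma=\sum_i dz^idz^{n+i}$, so that
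$\Lambda=\sum_i\iota_{n+i}\iota_i$, and let $\alpha$ be a monomial in
the $dz^a$. Both sides equal $\sigma^n/n!$ if $\alpha$ is a product of
$j$ distinct pairs $dz^idz^{n+i}$, and both vanish if $\alpha$ has an
unpaired factor.

Now put
$$g(x)=\log\frac{\sinh(x/2)}{x/2},\qquad
h(x)=g'(x)=\frac12\coth\frac x2-\frac1x.$$
Thus $h$ is an odd power series. By Chern-Weil theory, $c_2$ is
represented by $-\frac12\tr K^2$, and the class
$\rA=1+\frac1{24}c_2+\ldots$ by $e^G$, where $G=-\frac12\tr g(K)$.
All power series in $K$ terminate.

\begin{lem}
\label{eigen}
In Dolbeault cohomology $\Lambda\rA=\frac1{24}(\Lambda c_2)\rA$.
Consequently
\begin{equation}
\label{top}
\rA[X]=\frac{1}{24^n(n!)^2}\int_X\sigma^n(\Lambda c_2)^n.
\end{equation}
\end{lem}

\begin{prf}
For a power series $p$, let $[p]^{ij}=p(K)^i{}_e\sigma^{ej}$. These
forms are even, so they commute with all forms. Since $K$ takes values
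in the symplectic Lie algebra, $[p(x)]^{ij}=-[p(-x)]^{ji}$. In
particular $[h]^{ij}$ is symmetric. Define a linear map from power
series in $x,y,z$ to $\dbar$-closed forms by
$$\langle p(x)q(y)r(z)\rangle
=[p]^{ai}[q]^{bj}[r]^{ck}\Phi_{abc}\Phi_{ijk}.$$
Because $\Phi$ is symmetric, $\langle P\rangle$ is unchanged when the
variables of $P$ are permuted. By~(\ref{inv}),
$\langle(x+y+z)P\rangle\sim0$ for every $P$.

The Leibniz rule gives
$$\Lambda e^G=\tfrac12\sigma^{ab}
(\iota_a\iota_bG+\iota_aG\,\iota_bG)\,e^G,$$
where
$$\iota_bG=-\tfrac12\tr\bigl(h(K)\,\iota_bK\bigr)
=-\tfrac12[h]^{ij}\Phi_{bij}.$$
To find the first term, note that
$$\iota_a[x^m]^{ij}=\sum_{r+s=m-1}[x^r]^{ik}\Phi_{akl}[x^s]^{lj}
=-\sum_{r+s=m-1}[(-x)^r]^{ki}[x^s]^{lj}\Phi_{kla}.$$
For odd $m$ we have $\sum_{r+s=m-1}(-x)^ry^s=(x^m+y^m)/(x+y)$, and so
$$\sigma^{ab}\iota_a\iota_bG
=\frac12\left\langle\frac{h(x)+h(y)}{x+y}\right\rangle.$$
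For the second term, contract~(\ref{ihx}) with $[h]^{ij}[h]^{kl}$. The
last two summands each give $\langle h(x)h(y)\rangle$, and so
$$\sigma^{ab}\iota_aG\,\iota_bG
=\tfrac14[h]^{ij}[h]^{kl}\sigma^{ab}\Phi_{aij}\Phi_{bkl}
\sim-\tfrac12\langle h(x)h(y)\rangle.$$
Therefore $\Lambda e^G\sim\frac14\langle Q\rangle e^G$, where
$$Q(x,y)=\frac{h(x)+h(y)}{x+y}-h(x)h(y).$$
Now set $x+y+z=0$ and sum over cyclic permutations of the variables.
Since $\sum1/xy=0$, we get
$$\sum Q(x,y)=-\sum\Bigl(h(x)+\frac1x\Bigr)\Bigl(h(y)+\frac1y\Bigr)
=-\frac14\sum\coth\frac x2\coth\frac y2=\frac14,$$
the last step being the addition formula for $\coth$. Thus the power
series $\sum Q-\frac14$ is divisible by $x+y+z$, and
$3\langle Q\rangle\sim\frac14\langle1\rangle$.

We have shown that $\Lambda\rA=\lambda\rA$, where
$\lambda=\frac1{48}\langle1\rangle$ has type $(0,2)$. Comparing
components of type $(0,2)$ gives $\lambda=\frac1{24}\Lambda c_2$.
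Iterating, $\Lambda^n$ takes the top degree component of $\rA$ to
$\lambda^n$, and~(\ref{top}) follows from~(\ref{linear}) with $j=n$.
\end{prf}

\section{The second Chern class of $X$}

It remains to determine the class $\Lambda c_2\in\HH^{0,2}(X)$, and
this is where the fibration enters. We first trade the pair $(L,Y)$
for a pair $(\sigma,\mu)$.

\begin{lem}
\label{shear}
There is a class $\mu\in\HH^{0,2}(X)$ such that
$$\int_XL^nY^n=\int_X\sigma^n\mu^n\qquad\mbox{and}\qquad
\int_Xc_2L^{n-1}Y^{n-1}=\int_Xc_2\sigma^{n-1}\mu^{n-1}.$$
\end{lem}

\begin{prf}
The operator $\kappa=\sigma^{ab}L_a\iota_b$ is a globally defined even
derivation of bidegree $(-1,1)$ which commutes with $\dbar$. It is
nilpotent and kills forms of top degree. Hence $e^\kappa$ is an
automorphism of the Dolbeault cohomology ring preserving $\int_X$. We
claim that
$$\kappa\sigma=-L,\qquad\kappa L=0,\qquad\kappa c_2=0.$$
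Indeed, $\kappa\sigma=L_adz^a=-L$. The form
$\kappa L=\sigma^{ab}L_aL_b$ is a combination of the Poisson brackets
$\sigma^{ab}\partial_af^i\partial_bf^j$ of the local components of
$f$, which vanish because the fibres are Lagrangian. Finally
$\kappa K\sim0$ by~(\ref{phiL}), so $\kappa\tr K^2\sim0$.

Put $\mu=\kappa Y$. Then $e^\kappa$ fixes $c_2$, takes $\sigma+L$ to
$\sigma$, and takes $Y$ to $Y+\mu$. For $(\eta,j)$ equal to $(1,n)$ or
$(c_2,n-1)$, we obtain
$$\int_X\eta L^jY^j=\int_X\eta(\sigma+L)^jY^j
=\int_X\eta\sigma^j(Y+\mu)^j=\int_X\eta\sigma^j\mu^j.$$
The outer equalities hold because only terms of type $(2n,2n)$
contribute.
\end{prf}

\begin{lem}
\label{count}
If the singular fibres are good, then
$$\int_Xc_2L^{n-1}Y^{n-1}=(n-1)!\,d\deg\Delta.$$
\end{lem}

\begin{prf}
Let $\ell\subset\P^n$ be a generic line. By Bertini's theorem
$Z=f^{-1}(\ell)$ is smooth of dimension $n+1$, with class $L^{n-1}$
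and normal bundle $N=\mathcal{O}_Z(L)^{\oplus(n-1)}$. Note that
$L^2=0$ on $Z$.

Let $T_Z^\perp\cong N^*$ be the $\sigma$-orthogonal of $T_Z$ in
$T_X|_Z$. Along a smooth fibre $F\subset Z$ we have
$T_Z^\perp\subset T_F^\perp=T_F$. By continuity, $T_Z^\perp$ lies in
$T_Z$ and is killed by $df$ everywhere on $Z$. Thus
$E=T_Z/T_Z^\perp$ is a vector bundle of rank two, and $d(f|_Z)$ is a
section of $E^*\otimes f^*T_\ell=E^*(2L)$. Moreover
$$c(T_X|_Z)=c(N^*)c(E)c(N)=(1-L^2)^{n-1}c(E)=c(E).$$
Hence $c_1(E)=0$ and $c_2(E^*(2L))=c_2(E)=c_2|_Z$.

The section vanishes exactly at the singular points of the
$\deg\Delta$ fibres over $\ell\cap\Delta$. Near such a point there are
coordinates on $Z$ and $\ell$ in which $f=uv$. Then $df=v\,du+u\,dv$,
so the zero scheme is smooth of codimension two. It therefore
represents the top Chern class of $E^*(2L)$:
$$c_2|_Z=\sum_{t\in\ell\cap\Delta}[\Sing(X_t)].$$
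Multiply by $Y^{n-1}$, integrate over $Z$, and use~(\ref{singular}).
\end{prf}

Sawon also states his formula in terms of the Rozansky-Witten
invariant $b_{\Theta^n}(X)$. In our notation its definition reads
$$b_{\Theta^n}(X)=\frac1{n!}\int_X\sigma^n(2\Lambda c_2)^n$$
(see~\cite[Sections 2 and 3]{hs} for the normalization). We obtain
both versions together.

\begin{thm}[Sawon~\cite{sawon}]
Suppose that the Lagrangian fibration $X\rightarrow\P^n$ has
polarization of type $(d_1,\ldots,d_n)$ and good singular fibres. Then
$$\deg\Delta
=\frac12\left(\frac{b_{\Theta^n}(X)}{d_1\cdots d_n}\right)^{\frac1n}
=24\left(\frac{n!\rA[X]}{d_1\cdots d_n}\right)^{\frac1n}.$$
In particular, $\deg\Delta=24\bigl(n!\rA[X]\bigr)^{1/n}$ in the
principally polarized case.
\end{thm}

\begin{prf}
By~(\ref{smooth}) and Lemma~\ref{shear},
$\int_X\sigma^n\mu^n=n!\,d\neq0$. So $\mu$ spans $\HH^{0,2}(X)$, and
$\Lambda c_2=\delta\mu$ for some number $\delta$. Lemma~\ref{count},
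Lemma~\ref{shear}, and~(\ref{linear}) with $j=1$ give
$$(n-1)!\,d\deg\Delta=\int_Xc_2\sigma^{n-1}\mu^{n-1}
=\frac1n\int_X\sigma^n(\Lambda c_2)\mu^{n-1}=(n-1)!\,d\,\delta.$$
Thus $\delta=\deg\Delta$, and
$$\int_X\sigma^n(\Lambda c_2)^n=n!\,d\,(\deg\Delta)^n.$$
The left hand side equals $2^{-n}n!\,b_{\Theta^n}(X)$ by definition,
and $24^n(n!)^2\rA[X]$ by~(\ref{top}). Taking $n$th roots finishes the
proof.
\end{prf}

\begin{rmk}
As in~\cite{sawon}, we have treated the polarization of
$S=\Sing(X_t)$ as part of the model for a good singular fibre. In the
principal case $k=d=1$ nothing is lost by this,
because~(\ref{singular}) is automatic. The vanishing cycles in a
nearby smooth fibre $F$ form a circle bundle $B\rightarrow S$, and
cutting $F$ along $B$ leaves $B\times[0,1]$. So $F$ fibres over a
circle with fibre $B$. Hence $\pi_1B$ is a primitive sublattice of
corank one in $\pi_1F$, and its quotient by the vanishing cycle is the
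lattice $\pi_1S$. The inclusion of $B$ in $X$ is homotopic to its
projection onto $S$, so the alternating forms $Y|_F$ and $Y|_S$ have
the same pullback to $\pi_1B$. It follows that $Y|_S$ is unimodular
whenever $Y|_F$ is, and non-degenerate whenever $Y|_F$ is. The first
statement gives~(\ref{singular}) up to sign. The second shows that the
sign of $\int_SY^{n-1}$ does not change as $Y$ moves along a line
segment to a K\"ahler class, so the sign is positive.
\end{rmk}

\end{document}
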